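\documentclass[11pt,letterpaper]{article}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.6cm,right=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\alph{subsection}}
\titleformat{\section}[block]{\large\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[block]{\scshape}{\thesubsection.}{0.5em}{}

\newtheorem{thmout}{Theorem}
\renewcommand{\thethmout}{\Alph{thmout}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\scshape Nearby Lagrangians of bounded curvature\\ are graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
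\maketitle

\begin{abstract}
\noindent
Chass\'e proved that exact Lagrangian submanifolds of a cotangent bundle which
approach the zero section with bounded second fundamental form and volume are
eventually graphs, and that the first Betti number decides the nonexact case.
His argument rests on Shen's compactness theorem and on the Floer-theoretic
theorem of Abouzaid and Kragh. We give a short self-contained proof, in which
the former is replaced by Taylor's formula along one geodesic, and the latter by
maximizing one function on a compact set. The volume bound is not needed. As a
supplement, we find the best universal radius for the Sasaki metric.
\end{abstract}

\tableofcontents

\section{Introduction}
The aim of this note is to prove by elementary calculus the following rigidity
theorem of Chass\'e~\cite{Chasse2022}, who attributes the idea of the statement
to Lalonde.

\begin{thmout}\label{thm-out}
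Under uniform Riemannian bounds, an exact Lagrangian submanifold of $T^*L$ lying
close enough to the zero section is the graph of a 1-form. A possibly nonexact
one is a graph precisely when its first Betti number is that of $L$.
\end{thmout}

This theorem is what turns Hausdorff convergence into Hofer convergence in
\cite{Chasse2022}, and it is a basic input to the later study of spaces of
geometrically bounded Lagrangians in~\cite{Chasse2024}. A submanifold can fail
to be a graph in two ways, and we exclude each one directly.
\begin{enumerate}[label=(\arabic*)]
\item It can be tangent to a fiber. The geodesic issued in that direction then
cannot turn fast enough to remain near the zero section.
\item It can have several sheets. Where the difference of the primitives on two
sheets is largest, these sheets then meet.
\end{enumerate}

\subsection{Precise statements}
All maps are smooth. Let $L$ be a closed connected Riemannian $n$-manifold, let
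$\pi:T^*L\to L$ be the projection, and put
$D^*_rL=\{\xi\in T^*L : |\xi|\leq r\}$. Vectors in $\ker d\pi$ are called
\emph{vertical}. The tautological form $\lambda$ satisfies
$\alpha^*\lambda=\alpha$ for every local 1-form $\alpha$ on $L$, viewed as a
section of $\pi$. The letter $N$ always stands for a closed connected
$n$-manifold. An embedding $f:N\hookrightarrow T^*L$ is \emph{Lagrangian} if
$f^*\lambda$ is closed, and \emph{exact} if $f^*\lambda$ is exact.

Fix any Riemannian metric $g$ on $T^*L$, with Levi-Civita connection $\nabla$,
and write $B_f$ for the second fundamental form of an immersion $f$. From a
bound $\|B_f\|\leq\Lambda$ we only use that $|B_f(v,v)|\leq\Lambda$ for unit
vectors $v$, so either the operator norm or the Hilbert--Schmidt norm may be
taken.

\begin{thm}\label{thm:main}
For every $\Lambda\geq0$, there is $R=R(L,g,\Lambda)>0$ such that every
Lagrangian embedding $f:N\hookrightarrow T^*L$ with $\|B_f\|\leq\Lambda$ and
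$f(N)\subseteq D^*_RL$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is exact, then $f(N)$ is the graph of a 1-form.
\item In general, $f(N)$ is the graph of a 1-form if and only if
$b_1(N)=b_1(L)$.
\end{enumerate}
\end{thm}

Applying this to each term of a sequence, as soon as $r_i\leq R$, gives the
precise form of Theorem~\ref{thm-out}.

\begin{cor}\label{cor:sequences}
Let $f_i:L_i\hookrightarrow T^*L$ be Lagrangian embeddings of closed connected
manifolds with $\|B_{f_i}\|\leq\Lambda$ and $f_i(L_i)\subseteq D^*_{r_i}L$,
where $r_i\to0$. For all large $i$, the image $f_i(L_i)$ is the graph of a
1-form if and only if $b_1(L_i)=b_1(L)$, and it is such a graph whenever $f_i$
is exact.
\end{cor}

Theorem~1 of~\cite{Chasse2022} is the case where $g$ is the Sasaki metric and
the volumes of the $f_i$ are also uniformly bounded. The results of that paper
on limits of (co)isotropic submanifolds and on simultaneous limits are separate
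statements, which we do not treat.

For the Sasaki metric, a more careful estimate gives a radius which does not
depend on $L$. This supplement is not used in the proof of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:sasaki}
If $g$ is the Sasaki metric, then Theorem~\ref{thm:main} holds for every $R>0$
with $R\Lambda<1$. Its part (ii) can fail when $R\Lambda=1$.
\end{thm}

\begin{rem}
We compare the proof with earlier work and record where its ideas come from.
\begin{enumerate}[label=(\arabic*)]
\item The plan of showing first that $\pi\circ f$ is a covering, and then that
it has one sheet, is that of~\cite{Chasse2022}. There, the first step uses
Shen's $C^{1,\alpha}$-compactness theorem for immersions~\cite{Shen1995}, which
is where the volume bound enters, and a $C^1$ version of Ehresmann's theorem.
The second step uses the theorem of Abouzaid and Kragh~\cite{AK2018} that a
closed exact Lagrangian projects to $L$ by a homotopy equivalence. The
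sequel~\cite{Chasse2024} quotes the result from~\cite{Chasse2022}, and we know
of no other proof. None of these theorems is used here.

\item The estimate in Lemma~\ref{lem:vertical} is the usual proof of Landau's
inequality~\cite{Landau1914}, which bounds $u'$ in terms of $u$ and $u''$. For
immersions into Euclidean tubes, Gromov~\cite{Gromov2025} studies the projection
to the axis by comparing geodesics with half circles. The proof of
Theorem~\ref{thm:sasaki} is that comparison, carried out for the Sasaki metric.

\item Lemma~\ref{lem:sheets} rests on the classical fact that critical points of
differences of local generating functions are double points. We regard it as
folklore and claim no priority for it. For tori, the passage from the absence of
vertical tangencies to the graph property is familiar from work on Birkhoff's
theorem; see e.g.~\cite{BP1992}.

\item The use of the Betti numbers to write the Liouville class as a pullback
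from $L$ is taken from~\cite[Proposition~2]{Chasse2022}; we reprove it below.
Lagrangians whose Liouville class is such a pullback are characterized by
Atallah, Chass\'e, Leclercq and Shelukhin~\cite{ACLS2024}, again by means
of~\cite{AK2018}.
\end{enumerate}
The contribution of this note is thus to show that these elementary tools
suffice for the whole theorem, and that they give a stronger statement.
\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}.
We exclude vertical tangencies (Subsection~\ref{subsec:vertical}), then multiple
sheets, which settles the exact case (Subsection~\ref{subsec:exact}), and we
deduce the nonexact case (Subsection~\ref{subsec:betti}).
Section~\ref{sec:sasaki} is devoted to Theorem~\ref{thm:sasaki}.

\section{Submanifolds near the zero section}\label{sec:proof}
The proof consists of two independent lemmas. The first uses only the curvature
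bound, and the second uses no metric.

\subsection{Immersions into a thin codisk bundle}\label{subsec:vertical}

\begin{lem}\label{lem:vertical}
For every $\Lambda\geq0$, there is $R=R(L,g,\Lambda)>0$ such that $\pi\circ f$
is a local diffeomorphism for every immersion $f:N\looparrowright T^*L$ with
$\|B_f\|\leq\Lambda$ and $f(N)\subseteq D^*_RL$.
\end{lem}

\begin{proof}
Choose vector fields $X_1,\dots,X_m$ spanning every tangent space of $L$, and
define
\[
\Phi:T^*L\to\R^m,\qquad \Phi(\xi)=\big(\xi(X_1),\dots,\xi(X_m)\big).
\]
This map is linear and injective on each fiber. Since $D^*_1L$ is compact, we
may multiply $\Phi$ by a constant so that $|d\Phi(w)|\geq|w|$ for all vertical
$w$ based in $D^*_1L$, and then choose $C\geq1$ such that
\[
|\Phi(\xi)|\leq C|\xi|,\qquad \|d\Phi\|\leq C,\qquad \|\nabla d\Phi\|\leq C
\qquad\text{on } D^*_1L.
\]
Put $K=C(1+\Lambda)$ and $R=1/(8CK)<1$.

Let $f$ be as in the statement. As $\dim N=\dim L$, it suffices to show that
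$df(v)$ is not vertical for any unit vector $v$ of $(N,f^*g)$. Suppose that it
is. Since $N$ is closed, the geodesic $\gamma$ with $\dot\gamma(0)=v$ is defined
on all of $\R$. The curve $c=f\circ\gamma$ has unit speed and acceleration
$\nabla_t\dot c=B_f(\dot\gamma,\dot\gamma)$. Hence $u=\Phi\circ c$ satisfies
\[
|u|\leq CR,\qquad |u'(0)|\geq1,\qquad
|u''|=\big|\nabla d\Phi(\dot c,\dot c)+d\Phi(\nabla_t\dot c)\big|\leq K.
\]
Taylor's formula at $t=1/K$ now gives the contradiction
\[
\frac1K\leq t\,|u'(0)|\leq|u(t)-u(0)|+\frac{Kt^2}{2}
\leq 2CR+\frac{1}{2K}=\frac{3}{4K}.\qedhere
\]
\end{proof}

\subsection{Proof of the first part of Theorem~\ref{thm:main}}
\label{subsec:exact}
We state the second lemma in a form that will also cover the nonexact case.

\begin{lem}\label{lem:sheets}
Let $f:N\hookrightarrow T^*L$ be an embedding such that $p=\pi\circ f$ is a
local diffeomorphism. Suppose that $f^*\lambda=p^*\sigma+dh$ for a 1-form
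$\sigma$ on $L$ and a function $h$ on $N$. Then $f(N)$ is the graph of a 1-form.
\end{lem}

\begin{proof}
Since $p$ is locally injective, the set
\[
Z=\{(x,y)\in N\times N : p(x)=p(y),\ x\neq y\}
\]
does not accumulate on the diagonal, so it is compact. Suppose that it is
nonempty, and let $(x_1,x_2)$ maximize $h(x)-h(y)$ on $Z$. On a small
neighborhood $U$ of $q=p(x_1)=p(x_2)$, take local inverses $s_1,s_2:U\to N$ of
$p$ with disjoint images and $s_j(q)=x_j$. The pair $(s_1,s_2)$ maps $U$ into
$Z$. Thus $h\circ s_1-h\circ s_2$ has a maximum at $q$, and
\[
d_q(h\circ s_1)=d_q(h\circ s_2).
\]
But $f\circ s_j$ is a section of $\pi$ over $U$, that is, a 1-form, so that
\[
f\circ s_j=(f\circ s_j)^*\lambda=s_j^*(p^*\sigma+dh)=\sigma+d(h\circ s_j).
\]
Evaluating at $q$ yields $f(x_1)=f(x_2)$, although $f$ is injective.

Therefore $Z$ is empty, which means that $p$ is injective. Its image is open and
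closed in the connected manifold $L$. Hence $p$ is a diffeomorphism, and $f(N)$
is the graph of the 1-form $f\circ p^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $R$ from Lemma~\ref{lem:vertical}, and apply Lemma~\ref{lem:sheets} with
$\sigma=0$.
\end{proof}

\subsection{Proof of the second part of Theorem~\ref{thm:main}}
\label{subsec:betti}
It remains to see that equality of the Betti numbers provides the form $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
A graph is diffeomorphic to $L$, which gives one implication. Conversely, assume
that $b_1(N)=b_1(L)$, and keep the same $R$. By Lemma~\ref{lem:vertical},
$p=\pi\circ f$ is a local diffeomorphism between closed connected manifolds,
hence a covering with a finite number $k\geq1$ of sheets. The map
$p^*:H^1(L;\R)\to H^1(N;\R)$ is injective: if $p^*\tau=d\varphi$, then
\[
\tau=d\bar\varphi,\qquad\text{where}\quad
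\bar\varphi(q)=\frac1k\sum_{p(x)=q}\varphi(x).
\]
Both spaces have the same finite dimension, so $p^*$ is onto. The closed form
$f^*\lambda$ can thus be written as $p^*\sigma+dh$, and Lemma~\ref{lem:sheets}
applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:sequences}.

\section{The radius for the Sasaki metric}\label{sec:sasaki}
We now let $g$ be the Sasaki metric. View a curve $c$ in $T^*L$ as a covector
field $\xi(t)$ along a curve $q(t)$ in $L$, and let $D_t$ be the Levi-Civita
derivative along $q$. A second covector field $\eta$ along $q$ determines the
vertical field $\eta^{\mathrm v}=\partial_s|_{s=0}(\xi+s\eta)$ along $c$. By
definition of $g$,
\[
|\dot c|^2=|\dot q|^2+|D_t\xi|^2,\qquad |\eta^{\mathrm v}|=|\eta|,\qquad
g(\dot c,\eta^{\mathrm v})=\langle D_t\xi,\eta\rangle.
\]
For compactly supported $\eta$, computing the first variation of the energy of
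$\xi+s\eta$ in two ways gives
\[
-\int g(\nabla_t\dot c,\eta^{\mathrm v})\,dt
=\int\langle D_t\xi,D_t\eta\rangle\,dt
=-\int\langle D_t^2\xi,\eta\rangle\,dt.
\]
It follows that, pointwise and for every $\eta$,
\begin{equation}\label{eq:acc}
g(\nabla_t\dot c,\eta^{\mathrm v})=\langle D_t^2\xi,\eta\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sasaki}]
The radius entered Section~\ref{sec:proof} only through
Lemma~\ref{lem:vertical}, so we prove that lemma for $R\Lambda<1$. Increasing
$\Lambda$ slightly, we may assume that $\Lambda>0$. As before, a vertical
tangency gives a unit-speed curve $c:\R\to D^*_RL$ with $\dot c(0)$ vertical and
$|\nabla_t\dot c|\leq\Lambda$.

Let $e$ be the parallel unit covector field along $q$ with $e(0)=D_t\xi(0)$, and
put $u=\langle\xi,e\rangle$. Then $|u|\leq R$, $u'=g(\dot c,e^{\mathrm v})$ and
$u'(0)=1$. Since $\nabla_t\dot c$ is orthogonal to $\dot c$,
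equation~\eqref{eq:acc} gives
\[
|u''|=\big|g(\nabla_t\dot c,\,e^{\mathrm v}-u'\dot c)\big|
\leq\Lambda\sqrt{1-(u')^2}.
\]
For $0<a<1$, the smooth function $\arccos(au')$ is therefore
$\Lambda$-Lipschitz. Letting $a\to1$, we get $\arccos u'(t)\leq\Lambda|t|$. If
$T$ is the first positive zero of $\cos(\Lambda t)$, then
\[
2R\geq u(T)-u(-T)\geq\int_{-T}^{T}\cos(\Lambda t)\,dt=\frac{2}{\Lambda},
\]
contrary to $R\Lambda<1$.

For the last assertion, take $L=\R/\Z$, so that $T^*L$ is a flat cylinder. A
round circle of radius $R<\frac12$ centered on the zero section is an embedded
Lagrangian in $D^*_RL$ with curvature $\Lambda=1/R$. It has the same first Betti
number as $L$, and it is not a graph.
\end{proof}

\end{document}
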